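\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{pr}[defi]{Proposition}
\newtheorem{re}[defi]{Remark}
\numberwithin{equation}{section}

\title[Optimal arcs and critical values]{Optimal arcs for generalized critical values of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a polynomial of degree $d\ge3$ in $n\ge2$ variables. We prove that over $\C$ each of its generalized critical values is reached along a rational arc of pole order at most $\lfloor (d-1)^n/d\rfloor$, and that this is optimal for all $n$ and $d$. Over $\R$ the same bound holds for bifurcation values. It fails for real generalized critical values: for large $d$ the optimal pole order exceeds $d^{n-1}$ by a factor exponential in $n$.
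\end{abstract}

\maketitle

\section{Introduction.}

Let $\K$ be $\R$ or $\C$, and let $f\in\K[x_1,\dots,x_n]$ have degree at most $d$. The values near which $f$ fails to be a trivial $C^\infty$-fibration form the {\it bifurcation set} $B(f)$. It lies in the finite set $K(f)=K_0(f)\cup K_\infty(f)$ of {\it generalized critical values}. Here $K_0(f)$ is the set of critical values, and $c\in K_\infty(f)$ means that $f(x)\to c$ and $\|x\|\,\|df(x)\|\to0$ along some sequence tending to infinity in $\K^n$.

Jelonek and Kurdyka \cite{JK} compute $K(f)$ by replacing sequences with rational arcs $x(t)=\sum_{i\le e}a_it^i$ of bounded pole order $e$. The number of unknowns in their algorithm is about $nde$, so one wants to know how large $e$ has to be. Denote by $D_\K(n,d)$ the smallest pole order which suffices for all $f$ and all $c\in K(f)$ (Definition \ref{reach}). Their effective curve selection theorems \cite[Theorems 4.2 and 6.7]{JK} give
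$$D_\C(n,d)\le d^{n-1},\qquad D_\R(n,d)\le (d+1)^n(d^n+2)^{n-1}.$$

Later Dias and Tib\u ar \cite{DT} showed that real arcs of pole order $d^{n-1}$ reach all regular bifurcation values of a real polynomial. Dias, Tanab\'e and Tib\u ar \cite{DTT} extended this to mappings. At the end of their paper they leave open whether such arcs reach all of $K_\infty(f)$. A bound $D_\R(n,d)\le d^{O(n)}$ can be obtained from the quantitative curve selection lemma of Basu and Roy \cite{BR}. In the complex case Jelonek and Tib\u ar \cite{JT} detect $K_\infty(f)\setminus K_0(f)$ by polar curves of $f$ and of its linear sections, which have degree at most $(d-1)^{n-1}$.

In this paper we find the optimal bound in the complex case. For all $n\ge2$ and $d\ge3$ we prove (Theorem \ref{mainC}) that
$$D_\C(n,d)=L(n,d):=\Big\lfloor\frac{(d-1)^n}{d}\Big\rfloor .$$
Real arcs of pole order at most $L(n,d)$ reach all bifurcation values of a real polynomial. This is again optimal if $n$ or $d$ is even (Theorem \ref{mainB}).

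One might now expect that $D_\R(n,d)=L(n,d)$. We show that this is false. For $n\ge10$ we have (Theorems \ref{upperR} and \ref{lowerR})
$$\frac{3^{\lfloor (n-3)/7\rfloor}}{(4n)^3}\ \le\ \liminf_{d\to\infty}\frac{D_\R(n,d)}{d^{n-1}}\ \le\ \limsup_{d\to\infty}\frac{D_\R(n,d)}{d^{n-1}}\ \le\ 2^{n-1}.$$
Thus passing from $\C$ to $\R$ costs a factor which is exponential in $n$. In particular the question of \cite{DTT} has a negative answer, and the real curve selection theorem of \cite{JK} does not hold with the bound of the complex one. We do not determine the base of the exponential.

\section{Preliminaries}

Throughout, $n\ge2$ and $d\ge3$. We write $\partial_i$ for $\partial/\partial x_i$ and $\Sing f$ for the set of critical points of $f$. The notation $a\asymp b$ means that $a=O(b)$ and $b=O(a)$. We need the following result (see \cite{KOS}, \cite{JK0}).

\begin{theo}\label{finite}
For every polynomial $f:\K^n\to\K$ the set $K(f)$ is finite and contains $B(f)$.
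\end{theo}

We also use the curve selection lemma, semialgebraic choice, and Puiseux expansions of semialgebraic functions of one variable (see \cite{BCR}).

The next lemma is a form of the degree bound for distinguished subvarieties (see \cite[\S12.3]{Fu} and Ein and Lazarsfeld \cite{EL}). We include the short proof.

\begin{lem}\label{rees}
Let $F_1,\dots,F_n$ be forms of degree $\delta\ge1$ on $\PP^n=\PP^n(\C)$, not all zero, and let $J$ be the ideal sheaf which they generate. Let $W$ be the normalization of the closure in $\PP^n\times\PP^{n-1}$ of the graph of $(F_1:\dots:F_n)$. Write $J\mathcal O_W=\mathcal O_W(-\sum q_EE)$, where the $E$ are distinct prime divisors. Then $q_E\le\delta^n$ for every $E$.
\end{lem}

\begin{proof}
Let $A$ and $A_1$ be the pull-backs to $W$ of $\mathcal O_{\PP^n}(\delta)$ and $\mathcal O_{\PP^{n-1}}(1)$. Both are globally generated, and $A-A_1$ is the class of $\sum q_EE$. Hence
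$$\delta^n\ge A^n-A_1^n=\sum_Eq_E\sum_{i=0}^{n-1}E\cdot A^i\cdot A_1^{n-1-i},$$
and all intersection numbers on the right are nonnegative integers. Since $W$ is finite over $\PP^n\times\PP^{n-1}$, the class $A+A_1$ is ample. So $E\cdot(A+A_1)^{n-1}>0$, and each inner sum is at least $1$.
\end{proof}

\section{Arcs at infinity}

By an {\it arc} in $\K^n$ we mean a series $x(t)=\sum_{i\le e}a_it^i$, with $i\in\mathbb Z$ and $a_i\in\K^n$, which converges for large $|t|$. The smallest possible $e\ge0$ is its {\it pole order}. As in \cite{JK}, an arc with finitely many terms is called {\it rational}. For a Laurent series $a$ in $1/t$ we denote its order by $\nu(a)$, so that $\nu(1/t)=1$ and $\nu(0)=\infty$.

\begin{defi}\label{reach}
An arc $x(t)$ reaches the value $c$ of $f$ if
$$f(x(t))\to c,\qquad (1+\|x(t)\|)\,\|df(x(t))\|\to0\qquad\text{as }t\to\infty.$$
We denote by $D_\K(n,d)$ the smallest integer $D$ such that, for every polynomial $f:\K^n\to\K$ of degree at most $d$, each $c\in K(f)$ is reached by a rational arc in $\K^n$ of pole order at most $D$.
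\end{defi}

A value reached by an arc belongs to $K(f)$. Critical values are reached by constant arcs. The following version of \cite[Lemma 3.3]{JK} allows us to work with arbitrary arcs, and we shall use it without further mention.

\begin{lem}\label{trunc}
Let $\deg f\le d$. If an arc $\sum_{i\le e}a_it^i$ of pole order $e$ reaches $c$, then so does the rational arc $\sum_{-(d-1)e\le i\le e}a_it^i$.
\end{lem}

\begin{proof}
The two arcs are $O(t^e)$ and differ by $O(t^{-(d-1)e-1})$. So the values on them of a polynomial of degree at most $d$ differ by $O(1/t)$. Apply this to $f$, $\partial_jf$ and $x_i\partial_jf$.
\end{proof}

In the real case we use a perturbation by pure powers, a familiar tool of the critical point method (see \cite[Chapter 12]{BPR}).

\begin{lem}\label{ramif}
Consider $r$ polynomial equations of degree $\ell$ in $x_1,\dots,x_r$ with coefficients in $\R(u)$. Assume that their homogeneous parts of degree $\ell$ are $g_i+\lambda_iu^ax_i^\ell$, where $g_i\in\R[x]$, $\lambda_i\in\R\setminus\{0\}$ and $a\ge1$. Then every solution in real Puiseux series in $u$ consists of Laurent series in $u^{1/q}$, for some $q\le\ell^r$.
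\end{lem}

\begin{proof}
The resultant of the homogeneous parts is a polynomial in $u$. Its leading coefficient is the resultant of the forms $\lambda_ix_i^\ell$, which is not zero. So over the field of complex Puiseux series the system has no solutions at infinity, and by B\'ezout's theorem it has at most $\ell^r$ solutions. If $q$ is minimal, the substitutions $u^{1/q}\mapsto\zeta u^{1/q}$ with $\zeta^q=1$ produce $q$ distinct solutions.
\end{proof}

\section{The complex case}

We first prove the upper bound.

\begin{pr}\label{upperC}
Let $f:\C^n\to\C$ have degree at most $d$ and let $c\in K_\infty(f)$. Assume that $\Sing f\cap f^{-1}(c)$ is finite. Then $c$ is reached by an arc whose pole order satisfies $1\le e<(d-1)^n/d$.
\end{pr}

\begin{proof}
Let $F_i$ be the homogenization of $\partial_if$ in degree $d-1$, and let $J$ and $W$ be as in Lemma \ref{rees}. Let $Y$ be the normalization of the closure of
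$$\{(x,[df(x)],f(x)):\ df(x)\ne0\}\subset\PP^n\times\PP^{n-1}\times\C .$$
The last projection gives a proper map $\tau:Y\to\C$, and the first two give a birational morphism $Y\to W$.

Take a sequence which shows that $c\in K_\infty(f)$. By our assumption and the finiteness of $K_0(f)$, only finitely many of its terms are critical points. So we may assume that it lifts to a sequence in $Y$ which converges to a point $y$, with $\tau(y)=c$. We may also assume that $y$ lies over the chart $x_1\ne0$ of $\PP^n$, in which the hyperplane at infinity has the equation $z:=x_0/x_1=0$. Let $g$ generate $J\mathcal O_Y$ on a Zariski open neighborhood $U$ of $y$ lying over this chart. Locally on $U$, at points over $\C^n$, we have $1+\|x\|\asymp|z|^{-1}$ and $\|df\|\asymp|g|\,|z|^{1-d}$. Thus
\begin{equation}\label{size}
(1+\|x\|)\,\|df(x)\|\asymp|g|/|z|^d .
\end{equation}
It follows that $z^d/g$ is unbounded near $y$. Since $Y$ is normal, this function has a pole along some prime divisor $E$ through $y$. In other words,
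$$q>de,\qquad\text{where } q=\ord_Eg,\quad e=\ord_Ez .$$

Let $y'$ be a general point of $E$. Then $Y$ and $E$ are smooth at $y'$, and no other component of $\{zg=0\}$ passes through $y'$. A holomorphic disc transverse to $E$ at $y'$, with coordinate $1/t$, projects to an arc of pole order $e$. By \eqref{size} this arc reaches $\tau(y')$. As $K(f)$ is finite, $\tau$ is constant on $E$. Hence $\tau(y')=\tau(y)=c$.

Since $\tau$ is constant on $E$, this divisor is finite over $\PP^n\times\PP^{n-1}$. So its image in $W$ is a prime divisor. The two divisors define the same valuation, because $Y\to W$ is a birational morphism of normal varieties. Lemma \ref{rees} now gives $de<q\le(d-1)^n$.

Finally, suppose that $e=0$. Then the image of $E$ in $\PP^n$ is an irreducible variety which meets both $\C^n$ and the hyperplane at infinity. Its affine part is infinite and lies in $\Sing f\cap f^{-1}(c)$, a contradiction.
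\end{proof}

The extremal polynomials are built from Broughton's example $x_1x_2^2+x_2$ \cite{Br}, by chaining monomials as in the standard examples for the effective Nullstellensatz (see \cite{Ko}).

\begin{pr}\label{chain}
Let $\K=\R$ or $\C$, let $N\ge2$ be even, $\delta=d-1$ and $2\le p\le d$. Consider the polynomials
\begin{align*}
\text{\rm a)}\quad f&=x_1x_2^\delta+x_2x_3^\delta+\dots+x_{N-1}x_N^\delta+x_N&&\text{on }\K^N,\\
\text{\rm b)}\quad f&=x_1x_2^\delta+x_2x_3^\delta+\dots+x_{N-1}x_N^\delta+x_N(1+z)+z^p&&\text{on }\K^{N+1}.
\end{align*}
They have no critical points, and $0\in K_\infty(f)$. The least pole order of an arc which reaches $0$ is $(\delta^N-1)/d$ in case {\rm a)}, and $(p-1)(\delta^N-1)/d$ in case {\rm b)}. Moreover $0\in B(f)$ in case {\rm a)}, and also in case {\rm b)} if $p$ is even.
\end{pr}

\begin{proof}
We let the symbol $x_{N+1}^\delta$ stand for $1$ in case a) and for $1+z$ in case b). Then
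\begin{equation}\label{partials}
\partial_1f=x_2^\delta,\qquad \partial_jf=x_{j+1}^\delta+\delta x_{j-1}x_j^{\delta-1}\quad(2\le j\le N),
\end{equation}
and in case b) also $\partial_zf=x_N+pz^{p-1}$. At a critical point we would get successively $x_2=\dots=x_N=0$ and $x_{N+1}^\delta=0$. This is impossible, since in case b) the equation $\partial_zf=0$ then gives $z=0$.

Let an arc of pole order $e$ reach $0$, and put $v_j=\nu(x_j)\ge-e$. All partial derivatives of $f$ have order greater than $e$ on the arc. Put $\mu_j=x_jx_{j+1}^\delta$ and $\mu_0=0$. Since $x_j\partial_jf=\mu_j+\delta\mu_{j-1}$, every $\mu_j$ tends to $0$. In case b) it follows that $z^p=f-\sum\mu_j\to0$. So in both cases $x_{N+1}^\delta\to1$ and $v_N>0$.

Call an index $j\in\{2,\dots,N\}$ {\it balanced} if the two summands of $\partial_jf$ in \eqref{partials} have the same finite order. If $j$ is not balanced, both summands have order greater than $e$. Hence $N$ is balanced. Let $i\ge1$ be the smallest index such that $i+1,\dots,N$ are balanced. Then $x_i,\dots,x_N$ are nonzero and $\nu(\mu_i)=\dots=\nu(\mu_N)=v_N$. Thus $v_{j-1}=v_N-\delta v_j$ for $j>i$, which gives
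\begin{equation}\label{orders}
v_j=v_N\,\frac{1-(-\delta)^{N+1-j}}{d}\qquad(i\le j\le N).
\end{equation}
These numbers are positive for even $j$ and negative for odd $j$.

Suppose that $i\ge2$, so that $i$ is not balanced. Then $\delta v_{i+1}>e$, hence $i$ is odd, $i\ge3$ and $v_i<0$. From $v_{i-1}+(\delta-1)v_i>e$ we get $v_{i-1}>e$. So in $\partial_{i-1}f=x_i^\delta+\delta x_{i-2}x_{i-1}^{\delta-1}$ the first summand has negative order and the second has positive order, a contradiction. Therefore $i=1$ and
$$e\ge-v_1=v_N(\delta^N-1)/d .$$
As $v_N\ge1$, this is the lower bound in case a). In case b) we have $\nu(x_N+pz^{p-1})>e\ge v_N$, so $v_N=(p-1)\nu(z)\ge p-1$, as required.

Conversely, put $x_N=1/t$ in case a), and $z=1/t$, $x_N=-pz^{p-1}$ in case b). For $j=N,\dots,2$ define $x_{j-1}$ by the equation $\partial_jf=0$. We get a real arc for which \eqref{orders} holds with $i=1$. Its pole order $e=-v_1$ has the stated value. It reaches $0$, because $\nu(\mu_j)=v_N>0$ and $\nu(\partial_1f)=v_N+e>e$.

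It remains to study $B(f)$. Split the fiber $f^{-1}(c)$ according to the first nonzero coordinate among $x_2,x_4,\dots,x_N$. If this is $x_{2j}$, we can solve $f=c$ for $x_{2j-1}$, so the corresponding piece does not depend on $c$ up to isomorphism. On the remaining piece all these coordinates vanish, and the equation reads $0=c$ in case a) and $z^p=c$ in case b). So in the stated cases the Euler characteristic with compact supports of the fiber jumps at $c=0$.
\end{proof}

We can now state the main result of this section.

\begin{theo}\label{mainC}
For all $n\ge2$ and $d\ge3$ we have
$$D_\C(n,d)=L(n,d)=\Big\lfloor\frac{(d-1)^n}{d}\Big\rfloor .$$
\end{theo}

\begin{proof}
Proposition \ref{upperC} applies to each $c\in K(f)\setminus K_0(f)$ and gives the upper bound. Since $\delta=d-1\equiv-1\pmod d$, we have $L(n,d)=(\delta^n-1)/d$ for even $n$, and $L(n,d)=\delta(\delta^{n-1}-1)/d$ for odd $n$. So the lower bound follows from Proposition \ref{chain} with $p=d$.
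\end{proof}

\section{The real case}

\subsection{Tangency curves}
Curves along which the fibers of $f$ are tangent to spheres were used in \cite{HP} and \cite{DT}. We use instead the level sets of
$$\rho_p(x)=|x_1|^p+\dots+|x_n|^p,$$
where the integer $p\ge3$ matches the degree, and we take the Lagrange multiplier as the parameter. The function $\rho_p$ is semialgebraic, proper and of class $C^1$, and $d\rho_p\ne0$ outside the origin.

\begin{lem}\label{tangency}
Let $G$ be a real polynomial of degree at most $p$. Let $x(R)$, for large $R$, be a semialgebraic curve such that $\rho_p=R$ and $dG=\varepsilon(R)\,d\rho_p$ at $x(R)$. Assume that $G(x(R))$ is not eventually constant, and that
$$G(x(R))-b=o(\|x(R)\|^{-\alpha})$$
for some $b\in\R$ and $\alpha\ge0$. Then $R\,\varepsilon(R)\to0$, and the curve is parametrized by a real arc of pole order $e<(p-1)^n/(p+\alpha)$.
\end{lem}

\begin{proof}
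We have $R\asymp\|x\|^p$, so $G(x(R))-b\sim CR^{-\beta}$ with $C\ne0$ and $\beta>\alpha/p$. By the chain rule $\varepsilon=\frac{d}{dR}G(x(R))$. Hence
$$u:=|\varepsilon|\asymp R^{-1-\beta}=o(\|x\|^{-p-\alpha}).$$
In particular $R\varepsilon\to0$, and we can expand $x$ as a convergent Puiseux series in $u$. For large $R$ the signs of $\varepsilon$ and of the $x_i$ are constant. So the curve satisfies the equations $\partial_iG\pm pu\,x_i^{p-1}=0$, $i=1,\dots,n$, with a fixed choice of signs. By Lemma \ref{ramif} a substitution $u=t^{-q}$ with $q\le(p-1)^n$ turns it into a real arc. If $e$ is its pole order, the displayed estimate says that $q>(p+\alpha)e$.
\end{proof}

\begin{theo}\label{mainB}
Let $f:\R^n\to\R$ have degree at most $d$. Then every $c\in B(f)$ is reached by a real rational arc of pole order at most $L(n,d)$. If $n$ or $d$ is even, this bound is optimal. If both are odd, the optimal bound is at least $\frac{d-2}{d-1}L(n,d)$.
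\end{theo}

\begin{proof}
We may assume that $c\notin K_0(f)$. Put $\rho=\rho_d$. Suppose that there are $\eta,R>0$ such that on $U=\{|f-c|<\eta\}$ we have $df\ne0$, and $df,d\rho$ are independent wherever $\rho\ge R$. For $a\in U$ choose a vector $v$ with $df_a(v)=1$, and with $d\rho_a(v)=0$ if $\rho(a)\ge R$. Near $a$ the smooth field $V=v/df(v)$ satisfies $df(V)=1$, and $|d\rho(V)|<1$ wherever $\rho\ge R$. A partition of unity gives a smooth field on $U$ with the same two properties. Its trajectories do not escape to infinity in finite time, so its flow trivializes $f$ near $c$. This contradicts $c\in B(f)$.

By the curve selection lemma we thus get a semialgebraic curve, tending to infinity, on which $f\to c$ and $df=\varepsilon\,d\rho$. We parametrize it by $R=\rho$. The function $f$ is not eventually constant on it, since otherwise $\varepsilon=0$ and $c\in K_0(f)$. Apply Lemma \ref{tangency} with $G=f$, $p=d$ and $\alpha=0$. We obtain an arc of pole order less than $(d-1)^n/d$, on which $\|x\|\,\|df\|\asymp R|\varepsilon|\to0$.

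The lower bounds follow from Proposition \ref{chain}, where we take for $p$ the even one of the numbers $d-1$, $d$.
\end{proof}

Note that the infimum of a polynomial which is bounded from below is a bifurcation value, so Theorem \ref{mainB} applies to it. For arbitrary generalized critical values we apply Lemma \ref{tangency} to $\|df\|^2$.

\begin{theo}\label{upperR}
We have $D_\R(n,d)<(2d-3)^n/(2d)$.
\end{theo}

\begin{proof}
Let $c\in K_\infty(f)\setminus K_0(f)$. Choose $\eta>0$ such that $K(f)\cap[c-\eta,c+\eta]=\{c\}$. Put $G=\sum(\partial_if)^2$ and $p=2d-2$. By the curve selection lemma the compact set $\{\rho_p=R,\ |f-c|\le\eta\}$ is nonempty for large $R$, and the minimum of $G$ on it is $o(R^{-2/p})$. Choose a minimizer $x(R)$ which depends semialgebraically on $R$. Then $G(x(R))=o(\|x(R)\|^{-2})$, so the limit of $f(x(R))$ lies in $K_\infty(f)$ and equals $c$. Hence $|f(x(R))-c|<\eta$ for large $R$, and $dG=\varepsilon\,d\rho_p$ at $x(R)$. Moreover $G(x(R))>0$ for large $R$, because $c\notin K_0(f)$. We conclude by Lemma \ref{tangency} with $b=0$ and $\alpha=2$.
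\end{proof}

\subsection{A real system with large ramification}\label{system}
The rest of this section is devoted to the following result.

\begin{theo}\label{lowerR}
For every $n\ge10$ we have
$$\liminf_{d\to\infty}\frac{D_\R(n,d)}{d^{n-1}}\ge\frac{3^{\lfloor(n-3)/7\rfloor}}{(4n)^3}.$$
In particular $D_\R(n,d)>d^{n-1}$ if $n\ge129$ and $d$ is large enough in terms of $n$.
\end{theo}

The idea is that over $\R$ the single equation $\prod_i(1+(x_i^{\ell_i}-s)^2)=1$ forces $x_i^{\ell_i}=s$ for all $i$. We take $\ell_i$ close to $3d$, split the product approximately into factors of degree about $d$, and multiply these together with the help of auxiliary variables. Each auxiliary variable multiplies the ramification by about $d$, while each $x_i$ multiplies it by about $3d$.

Fix $n\ge10$ and put
$$r=\lfloor(n-3)/7\rfloor,\qquad k=n-3-r\ge6r,\qquad I=2k+1,\qquad\kappa=I+2 .$$
Let $m$ be a large even integer, and put
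$$M=Im+1,\qquad M_1=\dots=M_{k-1}=M,\qquad M_k=M-1 .$$
Let $\ell_1,\dots,\ell_r$ be the $r$ largest primes below $3M$. By the prime number theorem $\ell_i\sim3M$ as $m\to\infty$. We take $m$ so large that $m\ge2\kappa$ and all $\ell_i>M$.

\begin{lem}\label{factor}
There are $p_1,\dots,p_k\in\R[s,x_1,\dots,x_r]$ of degree at most $M+4$ such that $p_j(0)=1$ and
$$p_1\cdots p_k\equiv\prod_{i=1}^r\big(1+(x_i^{\ell_i}-s)^2\big)\pmod{s^3}.$$
\end{lem}

\begin{proof}
Let $\ell=\ell_i$ and $x=x_i$. The polynomial $1+x^{2\ell}$ is a product of $\ell$ pairwise coprime monic real quadratic polynomials with constant term $1$. Group them into six factors, each of degree at most $2\lceil\ell/6\rceil\le M+2$. By Hensel's lemma this lifts to a factorization of $1+(x^\ell-s)^2$ into monic polynomials of the same degrees in $\R[[s]][x]$. Truncate their coefficients modulo $s^3$. Doing this for each $i$ gives $6r$ polynomials. We put $p_j=1$ for $j>6r$.
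\end{proof}

Introduce variables $y_1,\dots,y_{k+1}$ and write $y_0=s^I$. Put
$$P_j=s^{-\kappa}\big(y_j^{M_j}-y_{j-1}p_j\big)\qquad(1\le j\le k),$$
and let $\mathcal H$ consist of the functions
$$s,\quad x_1,\dots,x_r,\quad y_1,\dots,y_{k+1},\quad s^{-3}\big((y_1\cdots y_k)^m-s\big),\quad s^{-1}\big(y_{k+1}^m-y_k\big).$$

\begin{lem}\label{forcing}
{\rm a)} There are real functions $x(s)$, $y(s)$ of small $s>0$ such that all $P_j$ and all $h\in\mathcal H$ tend to $0$ as $s\to0$.

{\rm b)} If all $P_j$ and all $h\in\mathcal H$ tend to $0$ along a real arc $(s,x,y)(t)$ with $s\ne0$, then $\nu(s)\ge m^2M^{k-1}\ell_1\cdots\ell_r$.
\end{lem}

\begin{proof}
We use the identity
\begin{equation}\label{telescope}
\prod_{j=1}^k\frac{y_j^{M_j}}{y_{j-1}}=\Big(\frac{(y_1\cdots y_k)^m}{s}\Big)^I .
\end{equation}

a) Take positive roots $x_i=s^{1/\ell_i}$, $y_j=(y_{j-1}p_j)^{1/M_j}$ for $j\le k$, and $y_{k+1}=y_k^{1/m}$. These tend to $0$, while the $P_j$ and the last element of $\mathcal H$ vanish. By Lemma \ref{factor} we have $p_1\cdots p_k=1+O(s^3)$. So \eqref{telescope} gives $(y_1\cdots y_k)^m=s+O(s^4)$.

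b) We have $s,x\to0$, hence $\nu(s)>0$ and $p_j\to1$. Moreover $y_j^{M_j}=y_{j-1}p_j+o(s^{I+2})$. By induction on $j=1,\dots,k$ we get
$$\nu(y_j)=\nu(y_{j-1})/M_j\le I\nu(s),\qquad y_j^{M_j}/y_{j-1}=p_j+o(s^2).$$
Thus $\nu(y_k)=\nu(s)/(mM^{k-1})<\nu(s)$. From $y_{k+1}^m=y_k+o(s)$ we now get $\nu(y_{k+1})=\nu(s)/(m^2M^{k-1})$. So $m^2M^{k-1}$ divides $\nu(s)$.

Since $(y_1\cdots y_k)^m=s+o(s^3)$, identity \eqref{telescope} gives $p_1\cdots p_k=1+o(s^2)$. The arc is real, so by Lemma \ref{factor}
$$\sum_{i=1}^r(x_i^{\ell_i}-s)^2\le\prod_{i=1}^r\big(1+(x_i^{\ell_i}-s)^2\big)-1=o(s^2).$$
Hence $x_i^{\ell_i}\sim s$, and $\ell_i$ divides $\nu(s)$. The $\ell_i$ are distinct primes which do not divide $mM$, and the lemma follows.
\end{proof}

\subsection{From the system to a polynomial}
We now construct one polynomial whose gradient imposes this system. We cannot afford a Lagrange multiplier for each $P_j$, as this would add too many variables. Instead we use the fact that $P_j$ does not involve $y_i$ for $i>j$. We integrate $P_j$ with respect to a rescaled copy of $y_j$, and choose the scales so that all other derivatives of the integral are negligible.

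\begin{pr}\label{encode}
There is a polynomial $f:\R^n\to\R$ of degree at most $\kappa m+C$, where $C$ depends only on $n$, with the following properties. It has no critical points, $0\in K_\infty(f)$, and every real arc which reaches $0$ has pole order at least $m^3M^{k-1}\ell_1\cdots\ell_r$.
\end{pr}

\begin{proof}
We use the $n$ coordinates $X=(T,s,x_1,\dots,x_r,w_1,\dots,w_{k+1})$. Put
$$\theta=Ts^m,\qquad a_j=j(\kappa+2),\qquad y_j=s^{-a_j}w_j\quad(1\le j\le k+1).$$
Then the $P_j$ and the $h\in\mathcal H$ become elements of $\R[s,s^{-1},x,w]$. If $Q$ is one of them, let $\widetilde Q\in\R[X]$ be obtained by multiplying each monomial of $Q$ by the smallest power $\theta^i$, $i\ge0$, which makes the exponent of $s$ nonnegative. Define
$$Q_j=\widetilde P_j\quad(j\le k),\qquad Q_{k+1}=\sum_{h\in\mathcal H}\widetilde h^{\,2},\qquad\Phi_j=\int_0^{w_j}Q_j\,dw_j,$$
and
$$f=w_{k+1}(\theta-1)^2+s^m(\Phi_1+\dots+\Phi_{k+1}).$$

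1) {\it The degree.} In this step the implied constants depend only on $n$. The exponents of $s$ in $Q$ lie between $-O(m)$ and $O(1)$. So in $\widetilde Q$ the exponents of $T$ are $O(1)$, and those of $s$ are at most $m+O(1)$. In the variables $x,w$ the degree of $P_j$ is at most $Im+O(1)$, and that of $h\in\mathcal H$ is at most $km$. Hence each $Q_j$, including $Q_{k+1}$, has degree at most $(2k+2)m+O(1)$. Thus $\deg f\le\kappa m+O(1)$. From now on $m$ is fixed.

2) {\it The derivatives.} As $m$ is even and $s\in\mathcal H$, we have on $\R^n$
\begin{equation}\label{last}
\frac{\partial f}{\partial w_{k+1}}=(\theta-1)^2+s^m\sum_{h\in\mathcal H}\widetilde h^{\,2}\ \ge\ (Ts^m-1)^2+s^{m+2}>0 .
\end{equation}
So $f$ has no critical points.

Each $Q_j$ is $s^{-\kappa}$ times a polynomial in $\theta,s,x,y_1,\dots,y_j$; for $j=k+1$ we use here that $\kappa\ge6$. So $\Phi_j$ is $s^{a_j-\kappa}$ times a polynomial in the same quantities. Consider any curve along which
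\begin{equation}\label{region}
s\ne0,\qquad s\to0,\qquad\theta\to1,\qquad x\to0,\qquad y\to0 .
\end{equation}
On it $\|X\|\sim T\sim s^{-m}$. In the coordinates $X$, the operators $s\,\partial/\partial s$ and $T\,\partial/\partial T$ multiply each monomial in $\theta,s,x,y$ by a constant. Since $a_j-\kappa\ge2$, we get
\begin{equation}\label{free}
\Phi_j,\quad\frac{\partial\Phi_j}{\partial x_i},\quad s\frac{\partial\Phi_j}{\partial s},\quad T\frac{\partial\Phi_j}{\partial T}\ =\ O(s^2).
\end{equation}
Furthermore $\partial\Phi_j/\partial w_i$ is zero for $i>j$, equals $Q_j$ for $i=j$, and is $O(s^{a_j-a_i-\kappa})=O(s^2)$ for $i<j$. Hence
\begin{equation}\label{triang}
\frac{\partial f}{\partial w_j}=s^m\big(\widetilde P_j+O(s^2)\big)\qquad(1\le j\le k).
\end{equation}

3) {\it The value $0$ lies in $K_\infty(f)$.} Take the curve of Lemma \ref{forcing} a), and put $T=s^{-m}$, $w_j=s^{a_j}y_j$. Then \eqref{region} holds with $\theta=1$. On this curve $\widetilde P_j=P_j$ and $\widetilde h=h$, and the term $w_{k+1}(\theta-1)^2$ vanishes together with its differential. By \eqref{last}, \eqref{free} and \eqref{triang}, we have $f\to0$ and all partial derivatives of $f$ are $o(s^m)=o(\|X\|^{-1})$.

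4) {\it The pole order.} Let a real arc $X(t)$ reach $0$. From \eqref{last} we get $\theta\to1$ and $s\to0$. So $s\ne0$ and $T\sim s^{-m}$, and all partial derivatives of $f$ are $o(s^m)$ on the arc. Using \eqref{last} again, we obtain
$$\theta-1=o(s^{m/2})=o(s^\kappa),\qquad\widetilde h\to0\quad(h\in\mathcal H).$$
Now $\widetilde x_i=x_i$, and $\widetilde y_j$ is $y_j$ times a power of $\theta$. So \eqref{region} holds, and \eqref{triang} gives $\widetilde P_j\to0$. If $Q$ is one of the $P_j$ or an element of $\mathcal H$, then $\widetilde Q-Q=O(s^{-\kappa}(\theta-1))\to0$, and hence $Q\to0$. Thus Lemma \ref{forcing} b) applies to the real arc $(s,x,y)(t)$. The pole order of $X(t)$ is at least $-\nu(T)=m\,\nu(s)\ge m^3M^{k-1}\ell_1\cdots\ell_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerR}]
For large $d$ let $m$ be the largest even integer with $\kappa m+C\le d$. Then $d\sim(I+2)m$. Since $k+r=n-3$, Proposition \ref{encode} gives
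$$D_\R(n,d)\ge m^3M^{k-1}\ell_1\cdots\ell_r\sim3^rI^{n-4}m^{n-1}\sim\frac{3^r}{I^3}\Big(1+\frac2I\Big)^{1-n}d^{n-1}.$$
We have $n-1\le I<2n$, so $(1+2/I)^{n-1}<8$ and $I^3<8n^3$. This proves the inequality. If $n\ge129$, then $r\ge18$ and $n\le7r+9$. Finally $3^r>(28r+36)^3$ holds for $r=18$, and then for all larger $r$ by induction.
\end{proof}

\begin{re}
{\rm Let $n\ge129$, let $d$ be large and let $f$ be the polynomial just used. The real mapping $F$ with components $f$, $\partial_jf$, $X_i\partial_jf$ has degree at most $d$ and is not proper at $0$. Every real arc along which $F\to0$ has pole order greater than $d^{n-1}$. So the bound in \cite[Theorem 6.7]{JK} cannot be lowered to $d^{n-1}$. Likewise the arcs of \cite{DT} and \cite{DTT}, which for a function have pole order at most $d^{n-1}$, miss the value $0\in K_\infty(f)$.}
\end{re}

\section{Algorithm}

Let us indicate what these results give for the algorithms of \cite{JK}. For an integer $D$ let $V_D(f)$ be the set of rational arcs $\sum_{-(d-1)D\le i\le D}a_it^i$ in $\K^n$ such that

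a) $f(x(t))$ contains no positive powers of $t$,

b) $\partial_jf(x(t))$ and $x_i(t)\,\partial_jf(x(t))$ contain only negative powers of $t$.

\noindent This is an algebraic subset of $\K^{n(dD+1)}$. The constant term $c_0$ of $f(x(t))$ maps it to the finite set $K(f)$. So $c_0(V_D(f))$ is found by evaluating $c_0$ at one point of each connected component.

For $D=L(n,d)$ there are at most $n(d-1)^n$ unknowns. With this choice $c_0(V_D(f))=K(f)$ if $\K=\C$, and $B(f)\subset c_0(V_D(f))\subset K(f)$ if $\K=\R$. To obtain all of $K(f)$ in the real case it is enough to take $D=\lfloor(2d-3)^n/(2d)\rfloor$.

To compute $K_\infty(f)$ alone one keeps only the unbounded arcs. Then the values in $K_\infty(f)\cap K_0(f)$ need a separate argument.

\begin{pr}\label{unbounded}
Let $\deg f\le d$. Every $c\in K_\infty(f)$ is reached by a rational arc of pole order $e\ge1$, where

{\rm 1)} for $\K=\C$ we have $e\le L(n,d)$ if $d\ge4$, and $e\le3\cdot2^{n-3}$ if $d=3$,

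{\rm 2)} for $\K=\R$ we have $e\le(2d-3)^{n-1}$.
\end{pr}

\begin{proof}
1) By Proposition \ref{upperC} we may assume that $f=c$ on an irreducible component $Z$ of $\Sing f$ of dimension $j\ge1$. If $j\ge2$, then $Z$ is a component of the zero set of $n-j$ general linear combinations of the $\partial_if$, so $\deg Z\le(d-1)^{n-2}$. If $j=1$, intersect the hypersurface $f=c$ with the zero sets of $n-2$ such combinations. Outside $\Sing f$ the intersection has dimension at most $1$, so $Z$ is a component of it. Its multiplicity is at least $2$, because $df=0$ on $Z$. Thus in both cases B\'ezout's theorem \cite[\S12.3]{Fu} gives $\deg Z\le d(d-1)^{n-2}/2$. For $d\ge4$ this is at most $(d-1)^n/d$. A general linear section of $Z$ of dimension one has degree $\deg Z$. Any of its branches at infinity is parametrized by an arc of pole order at most $\deg Z$, and this arc reaches $c$.

2) Take $G$, $p$ and $\eta$ as in the proof of Theorem \ref{upperR}, but minimize $G+R^{-p-3}\rho_p$ on the set $\{\max|x_i|=R,\ |f-c|\le\eta\}$. The minimum is $o(R^{-2})$, so as before $\|x\|\,\|df\|\to0$ and $f\to c$ along a semialgebraic curve of minimizers. For large $R$ a fixed nonempty set of its coordinates equal $\pm R$, with fixed signs. The other coordinates satisfy $\partial_iG+pR^{-p-3}x_i^{p-1}=0$. By Lemma \ref{ramif} with $u=1/R$, a substitution $R=t^e$ with $e\le(p-1)^{n-1}$ turns the curve into a real arc of pole order $e$.
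\end{proof}

{\bf Conclusion.} The optimal pole order for $K(f)$ is now known exactly over $\C$. Over $\R$, for large $d$, it is $d^{n-1}$ times a factor whose exponential growth rate in $n$ lies between $3^{1/7}$ and $2$. The exact rate remains open, as does the smallest $n$ for which $D_\R(n,d)$ and $D_\C(n,d)$ can differ.

\end{document}
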